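# One dome and one bump: a short proof of Plakhov's theorem on scattering by rough bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plakhov characterized the billiard scattering laws that can be obtained by roughening a planar convex body. The known proofs build a hollow from an unbounded number of small conic mirrors, which must be kept out of each other's way. We show that two mirrors suffice: a nearly circular dome and a circular bump on its floor. The optical calculation reduces to one derivative. This gives a short, complete proof of the theorem, in which the approximating bodies are Jordan domains and all but a vanishing fraction of the particles make exactly three reflections.

## 1. The theorem

Let $B\subset\mathbb R^2$ be a compact convex set with nonempty interior. No smoothness is assumed. Let $n(\xi)$ be the outer unit normal, defined at almost every $\xi\in\partial B$. The *surface measure* $\tau$ on $S^1$ is the image of arc length under $n$. On $\partial B\times S^1$ put
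$$d\mu=\langle v,n(\xi)\rangle_+\,d\xi\,dv .$$
The $\xi$-marginal of $\mu$ is $2\,d\xi$.

Let $Q\subset B$ have piecewise smooth boundary. A particle enters $B$ at $\xi$ with velocity $-v$, reflects elastically from $Q$, and leaves $B$ at $\xi^+$ with velocity $v^+$. Let $\nu_Q$ be the image of $\mu$ under
$$(\xi,v)\mapsto (v,v^+,n(\xi))\in\mathbb T^3=(S^1)^3 .$$
A measure $\nu$ on $\mathbb T^3$ is the *law of a roughening of $B$* if there are such sets $Q_m$ with $\operatorname{Area}(B\setminus Q_m)\to0$ and $\nu_{Q_m}\to\nu$ weakly.

**Theorem** (Plakhov [P1]). *A measure $\nu$ on $\mathbb T^3$ is the law of a roughening of $B$ if and only if:*

* **(A1)** *its $(v,n)$-marginal is $\langle v,n\rangle_+\,dv\,d\tau(n)$, and its $(v^+,n)$-marginal is $\langle v^+,n\rangle_+\,dv^+d\tau(n)$;*
* **(A2)** *it is invariant under $(v,v^+,n)\mapsto(v^+,v,n)$.*

Taking the union over $B$ gives the description of all rough bodies in [P1]. Our proof also gives the following.

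**Addendum.** *The $Q_m$ can be chosen to be Jordan domains in the interior of $B$ such that, outside a set whose $\mu$-measure tends to zero, every particle makes exactly three reflections.*

We use only three textbook facts about billiards; see [CM, Ch. 2] and [T, Ch. 3].

* **(B1)** The map $(\xi,v)\mapsto(\xi^+,v^+)$ is defined almost everywhere, is an involution, and preserves $\mu$.
* **(B2)** The map sending $(\xi,v,t)$ to the position and velocity of the particle at time $t$ carries $d\mu\,dt$ to phase volume (area times angle) on its image.
* **(B3)** As a measure on the oriented lines of the entering particles, $\mu$ equals $dp\,dv$, where $p$ is the signed distance of the line from the origin. Hence a set of lines meeting two convex bodies has the same measure computed on either boundary.

## 2. Previous proofs and what is new

The difficult part of the theorem is to build a hollow that approximately realizes a prescribed measure-preserving involution $\sigma$ of the directions.

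Plakhov [P1] cuts the directions into many thin pencils. He joins each pair of pencils by two elliptic and two parabolic arcs, and arranges all these arcs so that they do not obstruct one another. A related planar theorem is in [P2], and higher dimensions are treated in [P3, P4].

Angel, Burdzy and Sheffield [ABS] independently proved the analogous theorem for a flat wall. Theirs is the simplest earlier construction known to me. It uses two elliptic arcs for each pair of thin pencils, a perturbation analysis of each pair, and an inductive rescaling of the pairs to prevent interference. It needs only two reflections, but the mirror set is disconnected. See [R, §1.2] for a survey.

**The new idea** is to treat all directions at once. For any two directions $\theta$ and $\sigma(\theta)$, a circle has a point whose normal bisects them. One distant mirror can aim both rays from the opening at that point. The circle then exchanges the two rays, and by reversibility each returns to the opening.

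| | [P1] | [ABS] | This paper |
|---|---|---|---|
| Curved mirrors per opening | unbounded number | unbounded number | two |
| Subdivision into thin pencils for the optics | needed | needed | not needed |
| Preventing interference between pencils | placement of lateral reflectors | induction on scales | not needed |
| Reflections | four | two | three |

The remaining steps of [P1] are also shortened. Its estimate for the normals is replaced by the density of Lipschitz functions in $L^1$. Its rational approximation and permutation-matrix lemma are replaced by cutting intervals.

Several ideas are borrowed. The mean free path bound and the packing of hollows along a polygon come from [P1, P2], and both are proved again here. A dome over a small opening, without the bump, is the mushroom retroreflector described in [P5]. The concave–convex–concave order of reflections is familiar in optics from the Offner relay. No claim is made here about higher dimensions.

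## 3. Necessity

Let $T(\xi,v)$ be the time the particle spends in $B$. Distinct trajectories occupy disjoint parts of the phase space. So (B2) gives
$$\int|\xi-\xi^+|\,d\mu\le\int T\,d\mu\le2\pi\operatorname{Area}(B\setminus Q).$$
By (B1), both $\xi$ and $\xi^+$ have distribution $2\,d\xi$. Hence, for every Lipschitz $h:\partial B\to\mathbb R^2$,
$$\int|n(\xi)-n(\xi^+)|\,d\mu\le4\|n-h\|_{L^1(\partial B)}+2\pi\operatorname{Lip}(h)\operatorname{Area}(B\setminus Q).$$
Lipschitz functions are dense in $L^1$, so the left side tends to zero along $Q=Q_m$. For Lipschitz $f$ on $\mathbb T^3$, (B1) now gives
$$\int f(v^+,v,n(\xi))\,d\mu=\int f(v,v^+,n(\xi^+))\,d\mu=\int f(v,v^+,n(\xi))\,d\mu+o(1).$$
In the limit this is (A2). The first half of (A1) holds for every $\nu_{Q_m}$ by definition, and hence for $\nu$. The second half follows from (A2). ∎

## 4. The hollow

Write $e_\theta=(\cos\theta,\sin\theta)$.

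An *exchange* is an involution $\sigma:U\to U$, where $U$ is $(0,\pi)$ minus a finite set, such that $\cos\sigma(\theta)-\cos\theta$ is locally constant. Thus $\sigma$ is smooth, and
$$\sigma'(\theta)\sin\sigma(\theta)=\sin\theta. \tag{1}$$

A *hollow* is a closed Jordan domain $\Omega$ with piecewise smooth boundary such that $\Omega\cap\{y\le0\}$ is a segment $I$ of the $x$-axis, called the *opening*. Particles enter at $(x,0)\in I$ with velocity $e_\theta$, where $0<\theta<\pi$. We give them the probability distribution $\sin\theta\,dx\,d\theta/(2|I|)$.

**Proposition.** *For every exchange $\sigma$ and every $\delta\in(0,1)$ there is a hollow with the following property. With probability greater than $1-\delta$, the entering particle makes exactly three reflections and then leaves through $I$ with velocity $-e_{\theta^+}$, where $|\theta^+-\sigma(\theta)|<\delta$.*

### Step 1. Two reflection rules

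Let $[\theta,p]$ denote the line $x\sin\theta-y\cos\theta=p$. It is parallel to $e_\theta$ and lies at distance $|p|$ from the origin. It contains the point $re_\phi$ exactly when $p=r\sin(\theta-\phi)$.

*The bump* is the unit circle. Suppose a particle arrives from outside along $[\theta,p]$ with velocity $-e_\theta$, and $|p|<1$. It hits the circle at $e_\psi$, where $\psi=\theta-\arcsin p$, and leaves with velocity $e_{2\psi-\theta}$. So the bump acts by
$$[\theta,p]\longmapsto[\theta-2\arcsin p,\,-p]. \tag{2}$$

*The dome* is the boundary of
$$D_R=\{re_\phi:\ 0\le r\le R-g(\phi)\},$$
where $g$ is a fixed smooth $2\pi$-periodic function. For large $R$ its curvature is positive, so $D_R$ is convex. As $R\to\infty$, the dome acts by
$$[\theta,p]\longmapsto[\theta,\,2g'(\theta)-p]. \tag{3}$$
Precisely, suppose a particle moves in $D_R$ along $[\theta_R,p_R]$ with velocity $e_{\theta_R}$, and $(\theta_R,p_R)\to(\theta,p)$. Then it is reflected along a line $[\tilde\theta_R,\tilde p_R]$ with velocity $-e_{\tilde\theta_R}$, where $(\tilde\theta_R,\tilde p_R)\to(\theta,2g'(\theta)-p)$.

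To prove this, let $re_\phi$ be the point of impact. Since $r\sin(\theta_R-\phi)=p_R$ and $r\to\infty$, we have $\phi\to\theta$ and $r(\theta_R-\phi)\to p$. The outer normal at the point of impact is $e_{\phi+\beta}$, where $\beta=\arctan(g'(\phi)/r)$, so $r\beta\to g'(\theta)$. The law of reflection reads $\theta_R+\tilde\theta_R=2(\phi+\beta)$. Therefore $\tilde\theta_R\to\theta$ and
$$\tilde p_R=r\sin\bigl(2\beta-(\theta_R-\phi)\bigr)\to2g'(\theta)-p .$$

### Step 2. Choice of the dome

Take an open set $V$ whose closure lies in $U$ and such that $\frac12\int_V\sin\theta\,d\theta>1-\delta$. Replacing $V$ by $V\cup\sigma(V)$, we may assume $\sigma(V)=V$. Choose $L>2$ with
$$(L-1)\sin\theta>1\quad\text{for all }\theta\in V. \tag{4}$$
The opening will be centred at $(L,0)$. Choose $g$ so that
$$2g'(\theta)=L\sin\theta+c(\theta)\ \text{ on }V,\qquad\text{where }\ c(\theta)=\sin\frac{\theta-\sigma(\theta)}2 .$$
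To obtain such a $g$, multiply $L\sin\theta+c(\theta)$ by a smooth cutoff supported in $U$ and equal to $1$ on $V$. Then extend the product to an odd $2\pi$-periodic function and integrate.

### Step 3. The calculation

Start at $(L+s,0)$ with velocity $e_\theta$, where $\theta\in V$. Applying (3), (2) and (3) in turn gives
$$[\theta,(L+s)\sin\theta]\ \mapsto\ [\theta,q]\ \mapsto\ [\Theta,-q]\ \mapsto\ [\Theta,(L+S)\sin\Theta], \tag{5}$$
where
$$q=c(\theta)-s\sin\theta,\qquad \Theta=\theta-2\arcsin q,\qquad S=\frac{c(\Theta)+q}{\sin\Theta}.$$
This is valid whenever $|q|<1$ and $\Theta\in V$. The last line in (5) meets the $x$-axis at $(L+S,0)$.

Put $\alpha=\sigma(\theta)$ and $\gamma=(\theta-\alpha)/2\in(-\pi/2,\pi/2)$. At $s=0$ we have $q=\sin\gamma$ and $\Theta=\alpha\in V$. Since $\sigma(\alpha)=\theta$, we also have $c(\alpha)=-\sin\gamma$, and so $S=0$. Still at $s=0$,
$$\frac{\partial\Theta}{\partial s}=\frac{2\sin\theta}{\cos\gamma},\qquad c'(\alpha)=\frac{1-\sigma'(\alpha)}2\cos\gamma .$$
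Hence, by (1) applied at $\alpha$,
$$\frac{\partial S}{\partial s}=\frac{(1-\sigma'(\alpha))\sin\theta-\sin\theta}{\sin\alpha}=-\frac{\sigma'(\alpha)\sin\sigma(\alpha)}{\sin\alpha}=-1 .$$
Thus, for each fixed $\theta\in V$,
$$\Theta=\sigma(\theta)+O(s),\qquad S=-s+O(s^2).$$

Write $s=\varepsilon t$. Every pair $(t,\theta)\in(-1,1)\times V$ satisfies, for all sufficiently small $\varepsilon>0$,
$$|q|<1,\qquad\Theta\in V,\qquad|\Theta-\sigma(\theta)|<\delta,\qquad|S|<\varepsilon. \tag{6}$$
The set $(-1,1)\times V$ has probability greater than $1-\delta$ with respect to $\frac14\sin\theta\,dt\,d\theta$. By Fatou's lemma, we can fix $\varepsilon\in(0,1)$ so that its subset $E$ on which (6) holds also has probability greater than $1-\delta$.

### Step 4. The actual hollow

Put
$$W_R=\{(x,y):\ y\ge0,\ Ry\ge|x-L|-\varepsilon\},\qquad \Omega_R=(D_R\cap W_R)\setminus\{x^2+y^2<1\}.$$
The convex set $W_R$ is bounded by the segment $I=[L-\varepsilon,L+\varepsilon]\times\{0\}$ and two rays of slopes $\pm1/R$. For large $R$, the interior of $D_R$ contains $I$ and the closed unit disc. The disc then cuts a cap out of the left straight side of the convex set $D_R\cap W_R$. So $\Omega_R$ is a hollow with opening $I$. The rest of its boundary consists of an arc of the dome, an arc of the bump, and three segments.

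Fix $(t,\theta)\in E$. Reflect the particle from the dome, the bump and the dome, in that order, ignoring all other obstacles. Then continue it to the $x$-axis. By Step 1, this path $z_0z_1z_2z_3z_4$ is defined for large $R$, and its four lines converge to those in (5). For large $R$ it is the true billiard trajectory in $\Omega_R$, for the following reasons.

* The points $z_0$ and $z_4$ lie in the relative interior of $I$, because $z_4\to(L+S,0)$ and $|S|<\varepsilon$.
* We have $z_1/R\to e_\theta$, $z_2\to e_{(\theta+\Theta)/2}$ and $z_3/R\to e_\Theta$. All three angles lie in $(0,\pi)$, so $z_1,z_2,z_3$ are interior to $W_R$. Also $z_0,z_2,z_4$ are interior to $D_R$. By convexity, all four open segments of the path are interior to $D_R\cap W_R$.
* The first and last segments miss the closed unit disc, by (4). The two middle segments meet it only at $z_2$.

The exit angle $\theta^+$ tends to $\Theta$. So, by (6), every point of $E$ satisfies the conclusion of the Proposition for all large $R$. By Fatou's lemma again, a single $R$ works with probability greater than $1-\delta$. ∎

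## 5. Sufficiency

A *copy* of a hollow is its image under an orientation-preserving similarity. Similarities preserve billiard trajectories and the probabilities in the Proposition.

**Packing lemma.** *Assign a hollow to each side of a convex polygon $P$, and let $\delta>0$. There are finitely many pairwise disjoint copies of these hollows such that:*

* *each copy has its opening in the relative interior of the corresponding side, and otherwise lies in the interior of $P$;*
* *their total area is less than $\delta$;*
* *their openings cover $\partial P$ except for a set of length less than $\delta$.*

*Proof.* The *width* of a hollow is the length of its projection onto the line of its opening. Choose $\kappa>0$ smaller than the ratio $|I|/\text{width}$ for each of the given hollows.

Suppose finitely many copies have been placed, starting with none. Deleting their openings and the vertices from $\partial P$ leaves finitely many open segments. A compact subsegment of one of these has positive distance from the copies already placed and from the other sides. So a row of sufficiently small copies, set side by side, fits along it.

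Doing this in each open segment in turn, we cover at least the fraction $\kappa$ of the uncovered length, using as little area as we wish. After $k$ rounds the uncovered length is at most $(1-\kappa)^k|\partial P|$. ∎

Now let $\nu$ satisfy (A1) and (A2), and let $\delta\in(0,1)$. Below, $f$ is any $1$-Lipschitz function on $\mathbb T^3$ with $|f|\le1$, and the constants in $O(\delta)$ depend only on $B$.

### Step 1. Replace $\nu$ by a deterministic law

For $n\in S^1$, let $w_n(\theta)$ be $n$ rotated counterclockwise through $\theta-\pi/2$. Then $\langle w_n(\theta),n\rangle=\sin\theta$. For $n=(0,-1)$ we get $w_n(\theta)=-e_\theta$, in agreement with Section 4.

By (A1), we may write $v=w_n(\theta)$ and $v^+=w_n(\theta^+)$, and regard $\nu$ as a measure on the triples $(\theta,\theta^+,n)\in[0,\pi]^2\times S^1$. Its $(\theta,n)$-marginal is $\lambda\otimes\tau$, where $d\lambda=\sin\theta\,d\theta$. By (A2), it is symmetric in $\theta$ and $\theta^+$.

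Partition $[0,\pi]$ into finitely many intervals $J_i$, and $S^1$ into finitely many arcs $N_k$, all shorter than $\delta$. Choose the endpoints of the arcs so that they are not atoms of $\tau$. For a fixed $k$ with $\tau(N_k)>0$, put
$$a_{ij}=\nu(J_i\times J_j\times N_k)/\tau(N_k).$$
Then $a_{ij}=a_{ji}$ and $\sum_ja_{ij}=\lambda(J_i)$. So, up to finitely many points, we can cut each $J_i$ into open intervals $J_{ij}$, possibly empty, with $\lambda(J_{ij})=a_{ij}$. Let $\sigma_k$ map each $J_{ij}$ onto $J_{ji}$ by a translation in the variable $\cos\theta$. This is an exchange. If $\tau(N_k)=0$, let $\sigma_k$ be the identity.

Define
$$F(w_n(\theta),n)=w_n(\sigma_k(\theta))\qquad\text{for }n\in N_k .$$
For $\mu$-almost every $(\xi,v)$, the map $F$ is defined and continuous near $(v,n(\xi))$. Let $\nu_F$ be the image of $\mu$ under $(\xi,v)\mapsto(v,F(v,n(\xi)),n(\xi))$.

Both $\nu_F$ and $\nu$ give the box $J_i\times J_j\times N_k$ the mass $a_{ij}\tau(N_k)$, or zero if $\tau(N_k)=0$. The boxes have diameter $O(\delta)$, so
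$$\int f\,d\nu_F-\int f\,d\nu=O(\delta). \tag{7}$$

### Step 2. Pass to a polygon

Take convex polygons $P_1\subset P_2\subset\cdots$ whose union is the interior of $B$. For almost every $(\xi,v)$, the ray from $\xi$ in direction $-v$ enters the interior of $B$ at once and avoids all vertices of these polygons. For large $l$ it therefore meets $P_l$, and the first point of contact $\xi_l$ tends to $\xi$.

Let $n_l$ be the outer normal of $P_l$ at $\xi_l$. Every limit point of $(n_l)$ is the outer normal of a support line of $B$ at $\xi$, so $n_l\to n(\xi)$. Hence $F(v,n_l)\to F(v,n(\xi))$ almost everywhere.

We can therefore fix $P=P_l$ with $\operatorname{Area}(B\setminus P)<\delta$ such that, outside a set of $\mu$-measure less than $\delta$,
$$\text{the ray meets }P\quad\text{and}\quad|F(v,n_l)-F(v,n(\xi))|<\delta. \tag{8}$$

### Step 3. Carve the hollows

To each side of $P$ whose outer normal lies in $N_k$, assign the hollow given by the Proposition for $\sigma_k$ and $\delta$. Remove from $P$ the copies provided by the packing lemma, and let $Q$ be the closure of what remains.

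The boundary of $Q$ is obtained from $\partial P$ by replacing each opening with the rest of the boundary of its hollow. So $Q$ is a Jordan domain with piecewise smooth boundary, it lies in the interior of $B$, and $\operatorname{Area}(B\setminus Q)<2\delta$.

Discard the following particles, using (B3) to measure the last two sets on $\partial P$:

* those that violate (8), of measure less than $\delta$;
* those that reach $\partial P$ outside the openings, of measure less than $2\delta$;
* those that enter a hollow but violate the conclusion of the Proposition, of measure at most $2\delta|\partial P|\le2\delta|\partial B|$.

Every remaining particle makes three reflections and leaves through the opening by which it entered, with $|v^+-F(v,n_l)|<\delta$. Since $P$ is convex, it never meets $Q$ again. By (8), we have $|v^+-F(v,n(\xi))|<2\delta$. The discarded particles have measure $O(\delta)$, so
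$$\int f\,d\nu_Q-\int f\,d\nu_F=O(\delta). \tag{9}$$

Let $Q_m$ be the set obtained with $\delta=1/m$, for $m\ge2$. Then $\operatorname{Area}(B\setminus Q_m)\to0$, and (7) and (9) give $\nu_{Q_m}\to\nu$ weakly. This proves the Theorem and the Addendum. ∎
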